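\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pdeg}{\mathrm{pdeg}}
\newcommand{\spec}{\mathrm{Spec}\,}
\newcommand{\per}{\mathrm{per}}
\newcommand{\sB}{s\mathcal{B}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mbf}{\mathbf}

\title{A Short Proof of the Probabilistic Degree Bounds\\ for Symmetric Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Srinivasan, Tripathi and Venkitesh (2019) determined the probabilistic degree of every symmetric Boolean function up to polylogarithmic factors, for every error and over every field of fixed characteristic.

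We give a short, self-contained proof of their theorem. The upper bound replaces a recursive construction by one interpolation. The lower bound replaces a series of reductions from Majority and $\MOD$ functions by one application of a lemma that makes an approximating polynomial exact. In positive characteristic the resulting bounds match up to constants, so the same proof also gives the later sharpening of the theorem by Srinivasan.
\end{abstract}

\section{Introduction}

A Boolean function whose exact polynomial representation has high degree can often be computed in much lower degree if the polynomial may be chosen at random. The following measure of this saving originates in work of Razborov~\cite{Raz}.

\begin{definition}[Probabilistic degree]
Let $\F$ be a field. A \emph{random polynomial of degree at most $d$} is a finitely supported random variable $\mbf{P}$ whose values are polynomials in $\F[x_1,\ldots,x_n]$ of degree at most $d$. For $f:\{0,1\}^n\to\{0,1\}$, we write $\pdeg_\eps(f)$ for the least $d$ for which some such $\mbf{P}$ satisfies $\Pr[\mbf{P}(x)\neq f(x)]\le\eps$ at every $x\in\{0,1\}^n$.
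\end{definition}

Symmetric functions have been the central examples ever since the circuit lower bounds of Razborov and Smolensky~\cite{Raz,Smo87,Smo93}. Three results describe their probabilistic degrees in general.

\begin{itemize}
\item Alman and Williams~\cite{AW} proved the upper bound $O(\sqrt{n\log(1/\eps)})$ for all symmetric functions, by a recursive construction for thresholds.
\item Srinivasan, Tripathi and Venkitesh~\cite{STV} found the right order for each symmetric function, up to polylogarithmic factors. Their upper bound refines the recursion of~\cite{AW} and gives it a new base case. Their lower bound builds Majority or a $\MOD$ function out of restrictions of the given function, in several cases, and then applies Smolensky's theorems.
\item Srinivasan~\cite{Sri} removed the polylogarithmic factors in positive characteristic. He proved a robust form of a lemma of Heged\H{u}s~\cite{Heg}, using a closure bound of Nie and Wang~\cite{NW}, and inserted it into the scheme of~\cite{STV}.
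\end{itemize}

\subparagraph*{Our result.} We prove all three results together, by a shorter route. The proof uses none of them, and it does not use Smolensky's lower bounds. Apart from elementary algebra, the only tool quoted without proof is Hoeffding's inequality.

Fix a field $\F$ of characteristic $p\ge0$. Implied constants depend only on $p$. We count $1$ as a power of $p$; when $p=0$ it is the only one. Let $n\ge2$ and $0<\eps\le1/3$, and put
\[
L=\ln(1/\eps)>1,\qquad
\lambda=\begin{cases}1&\text{if }p>0,\\ 1+\ln n&\text{if }p=0.\end{cases}
\]
Our other notation follows~\cite{STV}. Intervals are intervals of integers, and $|x|$ is the Hamming weight of $x$. The set of symmetric Boolean functions of $n$ variables is $\sB_n$. For $f\in\sB_n$, the \emph{spectrum} $\spec f:[0,n]\to\{0,1\}$ is given by $f(x)=\spec f(|x|)$. A function $u$ \emph{has period $b$} on an interval if $u(i)=u(i+b)$ whenever both arguments lie in that interval. The least positive period of $\spec f$ on $[0,n]$ is $\per(f)$. The least $k\geq 0$ such that $\spec f$ is constant on $[k,n-k]$ is $B(f)$.

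\subparagraph*{Standard decomposition~\cite{Lu,STV}.} Let $I=[\lceil n/3\rceil,\lfloor 2n/3\rfloor]$. This interval is symmetric about $n/2$, and $|I|\ge(n-1)/3\ge n/6$. Given $f\in\sB_n$, choose $g\in\sB_n$ to minimize $\per(g)$ subject to $\spec g=\spec f$ on $I$, and put $h=f\oplus g$. The pair $(g,h)$ is a \emph{standard decomposition} of $f$. Since $\spec h$ vanishes on $I$, it vanishes on all of $[B(h),n-B(h)]$.

The probabilistic degree of $f$ is governed by
\[
M(f)=\begin{cases}
\sqrt{nL}&\text{if $\per(g)$ is not a power of $p$,}\\
\min\{\sqrt{nL},\ \per(g)\}&\text{if it is, and $B(h)=0$,}\\
\min\{\sqrt{nL},\ \per(g)+\sqrt{B(h)L}+L\}&\text{if it is, and $B(h)\ge1$.}
\end{cases}
\]

\begin{theorem}[Upper bounds]\label{thm:ubd}
Let $(g,h)$ be a standard decomposition of $f\in\sB_n$, and let $0<\eps\le1/3$.\footnote{Larger errors add nothing. The bounds for $\eps=1/3$ cover $1/3<\eps<1/2$, and a random constant achieves error $1/2$.}
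\begin{enumerate}
\item If $\per(g)$ is a power of $p$, then $g$ has an exact representation of degree less than $\per(g)$.
\item If $B(h)=0$ then $\pdeg_\eps(h)=0$. Otherwise $\pdeg_\eps(h)=O(\sqrt{B(h)L}+\lambda L)$.
\item $\pdeg_\eps(f)=O(M(f))$ in the first two cases of the definition of $M(f)$, and $\pdeg_\eps(f)=O(\lambda M(f))$ in the third.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm:lbd}
Let $(g,h)$ be a standard decomposition of $f\in\sB_n$, and let $2^{-n}\le\eps\le1/3$.
\begin{enumerate}
\item If $\per(g)$ is not a power of $p$, then $\pdeg_\eps(g)=\Omega(\sqrt{nL}/\lambda)$. If it is a power of $p$ greater than $1$, then $\pdeg_\eps(g)=\Omega(\min\{\sqrt{nL},\per(g)\})$.
\item If $B(h)\ge1$, then $\pdeg_\eps(h)=\Omega((\sqrt{B(h)L}+L)/\lambda)$.
\item If $f$ is not constant, then $\pdeg_\eps(f)=\Omega(M(f)/\lambda)$.
\end{enumerate}
\end{theorem}

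\begin{remark}
These are the two main theorems of~\cite{STV}, with the hidden polylogarithmic factors replaced by $\lambda$. Constant functions have probabilistic degree $0$ and must be left out of the lower bounds. For $p>0$ we have $\lambda=1$, so $\pdeg_\eps(f)=\Theta(M(f))$, as in~\cite{Sri}. For $p=0$ a polylogarithmic gap remains, as it does in~\cite{STV}.
\end{remark}

\subsection{Proof Outline}

\subparagraph*{Upper bounds.} Discard a random half of the coordinates of $x$, then half of the rest, and so on. Let $w_j$ be the weight that remains after $j$ rounds. Then
\begin{equation}\label{eq:tele}
|x|=\sum_{j<k}2^j(w_j-2w_{j+1})+2^kw_k .
\end{equation}
Each $w_j-2w_{j+1}$ is a linear form in $x$, and its likely range has length about $\sqrt{w_j}$. So a symmetric function is a function of a few linear forms with short ranges, and it can be interpolated in all of them at once. Subsampling and interpolation are also the ingredients of~\cite{AW}. The identity~\eqref{eq:tele} is what lets us dispense with thresholds, recursion and case analysis.

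\subparagraph*{Lower bounds.} We argue in the opposite direction from~\cite{STV}. Instead of finding a hard function inside $f$, we show that a probabilistic polynomial of degree $d$ forces $\spec f$ to be periodic outside two end segments of length $O(d^2/L)$. The period is a power of $p$ and is $O(d)$. Every case of Theorem~\ref{thm:lbd} can be read off from this.

The tool is Lemma~\ref{lem:exact}, which turns a polynomial with few errors into an exact one of the same degree on fewer variables. Its proof is adapted from recent work of Byramji, Dahiya and Lovett~\cite{BDL} on correlation with Majority, where the argument is run over $\F_2$ on two layers of the cube. We observe that it works over any field and on any set of layers, and that in this form it yields the whole characterization. The argument of~\cite{BDL} in turn uses error-locating polynomials~\cite{ABFR,KS} and the ballot monomials of Heged\H{u}s and R\'onyai~\cite{HR}. Our multiplication by the indicator of a residue class, in Section~\ref{sec:lbd-f}, is borrowed from proofs of Heged\H{u}s's lemma and its robust form~\cite{HRRY,Sri}.

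\section{Preliminaries}

Polynomials are regarded as functions on the Boolean cube and are multilinearized when convenient, which does not raise the degree. We write $x^T=\prod_{i\in T}x_i$. With $\Delta u(z)=u(z+1)-u(z)$, Newton's formula says that every $u:[c,c+r]\to\F$ satisfies
\[
u(z)=\sum_{i=0}^r\Delta^iu(c)\binom{z-c}{i}.
\]

\subsection{Two standard facts about probabilistic degree}

We include proofs of both facts for completeness.

\begin{fact}[Error reduction~\cite{HS}]\label{fac:amp}
Let $0<\delta\le\eps\le1/3$, and let $\mbf{P}$ be a random polynomial of degree at most $d$. There is a random polynomial $\mbf{P}'$ of degree $O(d\ln(1/\delta)/\ln(1/\eps))$ such that, for every $x$ and every $b\in\{0,1\}$, if $\Pr[\mbf{P}(x)\ne b]\le\eps$ then $\Pr[\mbf{P}'(x)\ne b]\le\delta$.
\end{fact}
\begin{proof}
Substitute an odd number $s$ of independent copies of $\mbf{P}$ into the multilinear polynomial for Majority. That polynomial becomes the constant $b$ as soon as more than half of its variables are set to $b$, so the values of the other copies do not matter. The failure probability is at most $(4\eps(1-\eps))^{s/2}\le\eps^{s/20}$.
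\end{proof}

\begin{fact}[\cite{Raz,BRS,Tar}]\label{fac:or}
$\pdeg_{1/10}(\OR_n)=O(\lambda)$.
\end{fact}
\begin{proof}
If $p>0$, use $1-\prod_{j=1}^4(1-\ell_j^{p-1})$, where the $\ell_j$ are independent uniformly random linear forms over $\F_p$. If $p=0$, use $1-\prod_S(1-\sum_{i\in S}x_i)$, with twelve independent random sets $S$ of each density $2^{-j}$, $1\le j\le\log_2n+2$. For $x\neq0$, one of these densities lies between $1/(4|x|)$ and $1/(2|x|)$. A set of that density contains exactly one $1$ of $x$ with probability at least $3/16$, and $(13/16)^{12}<1/10$.
\end{proof}

\subsection{A string lemma}

The next lemma identifies the standard decomposition from a short period. It is an easy case of the theorem of Fine and Wilf~\cite{FW}.

\begin{lemma}\label{lem:string}
Let $(g,h)$ be a standard decomposition of $f\in\sB_n$. Suppose $\spec f$ has period $\pi\le|I|/2$ on an interval $J\supseteq I$. Then $\per(g)$ divides $\pi$, and $\spec h$ vanishes on $J$.
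\end{lemma}
\begin{proof}
Put $b=\per(g)$. Let $u:\Z\to\{0,1\}$ be the $\pi$-periodic extension of $\spec f|_J$, and let $v$ be the $b$-periodic extension of $\spec g$. Then $u=v$ on $I$, and $b\le\pi$ by the choice of $g$. The sequence $v(i+\pi)-v(i)$ has period $b$. It vanishes at the first $b$ points of $I$, because $|I|\ge b+\pi$. Hence $v$ has period $\pi$, and so $v=u$ everywhere. This gives $\spec g=\spec f$ on $J$. Finally, $b$ is the least period of $v$, so it divides $\pi$.
\end{proof}

\section{Upper bounds}

\subsection{Upper bound on inputs of bounded weight}

We begin with a multivariate form of the interpolation step in~\cite{AW}.

\begin{lemma}\label{lem:interp}
Let $\ell_0,\ldots,\ell_k$ be linear forms in $x_1,\ldots,x_n$ with integer coefficients. Let $I_j=[c_j,c_j+d_j]$ be intervals, and let $\varphi:I_0\times\cdots\times I_k\to\F$. Some polynomial over $\F$ of degree at most $\sum_jd_j$ equals $\varphi(\ell_0(x),\ldots,\ell_k(x))$ at every $x\in\{0,1\}^n$ with $\ell_j(x)\in I_j$ for all $j$.
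\end{lemma}
\begin{proof}
By Newton's formula in each variable, $\varphi(z)$ is an $\F$-linear combination of products $\prod_j\binom{z_j-c_j}{i_j}$ with $i_j\le d_j$. Substituting $z_j=\ell_j(x)$ turns each product into a rational polynomial of degree at most $\sum_jd_j$ that takes integer values on the cube. The coefficients of its multilinearization are signed sums of these values. So they are integers, and the polynomial can be read over $\F$.
\end{proof}

\begin{theorem}\label{thm:light}
For every $f\in\sB_n$ and $t\ge1$, there is a random polynomial $\mbf{P}$ of degree $O(\sqrt{tL})$ such that $\Pr[\mbf{P}(x)\ne f(x)]\le\eps$ whenever $|x|\le t$.
\end{theorem}
\begin{proof}
Put $t_j=(3/4)^jt$ and $r_j=\sqrt{2t_j(L+j+2)}$. Let $k\ge0$ be the first index with $r_k>t_k/2$. Let $S_0=\{1,\ldots,n\}$, and let $S_{j+1}$ be a uniformly random subset of $S_j$. Define the linear forms
\[
w_j=\sum_{i\in S_j}x_i,\qquad \ell_j=w_j-2w_{j+1}\quad(j<k),\qquad \ell_k=w_k .
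\]
By~\eqref{eq:tele}, $f(x)=\spec f(\sum_j2^j\ell_j(x))$. Lemma~\ref{lem:interp} therefore gives a polynomial $\mbf{P}$, depending on the sets $S_j$, that equals $f(x)$ whenever
\begin{equation}\label{eq:box}
|\ell_j(x)|\le r_j\ \text{ for all }j<k,\qquad\text{and}\qquad 0\le\ell_k(x)\le t_k .
\end{equation}
Since $t_k<2r_k$, its degree is at most
\[
2\sum_{j\le k}r_j\le2\sqrt{2tL}\,\sum_{j\ge0}(3/4)^{j/2}\sqrt{j+3}=O(\sqrt{tL}).
\]

Now fix $x$ with $w_0(x)=|x|\le t_0$. Let $j<k$, and condition on a choice of $S_0,\ldots,S_j$ with $w_j(x)\le t_j$. Then $\ell_j(x)$ is a sum of $w_j(x)$ independent uniform signs, so Hoeffding's inequality gives
\[
\Pr[\,|\ell_j(x)|>r_j\,]\le2e^{-r_j^2/(2t_j)}=2\eps e^{-j-2}.
\]
If $|\ell_j(x)|\le r_j$, then $w_{j+1}(x)\le(t_j+r_j)/2\le t_{j+1}$, and we can pass to the next $j$. Hence~\eqref{eq:box} fails with probability at most $\sum_{j\ge0}2\eps e^{-j-2}<\eps$.
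\end{proof}

\subsection{Upper bound for $\pdeg_\eps(g)$}

Item 1 of Theorem~\ref{thm:ubd} is the following known fact (see~\cite{Lu}).

\begin{lemma}\label{lem:periodic}
If $q$ is a power of $p$ and the spectrum of a symmetric function has period $q$, then the function has degree less than $q$.
\end{lemma}
\begin{proof}
Let $u:\Z\to\F$ be the periodic extension of the spectrum. In characteristic $p$ we have $\Delta^qu(z)=u(z+q)-u(z)=0$. By Newton's formula, $u(|x|)=\sum_{i<q}\Delta^iu(0)\binom{|x|}{i}$, and $\binom{|x|}{i}$ is the elementary symmetric polynomial of degree $i$.
\end{proof}

\subsection{Upper bound for $\pdeg_\eps(h)$}

If $B(h)=0$ then $h=0$, so let $t=B(h)\ge1$. We can write $h(x)=h_1(x)+h_2(1-x_1,\ldots,1-x_n)$, where $h_1,h_2\in\sB_n$ vanish on all weights at least $t$. It suffices to compute $h_1$ with error $\eps/2$, since $h_2$ is treated in the same way.

Keep each variable independently with probability $1/(10t)$, set the others to $0$, and apply Fact~\ref{fac:or} to the negated $\OR$ of the result. If $|x|\le t$, some $1$ is kept with probability at most $1/10$. If $|x|>30t$, no $1$ is kept with probability at most $e^{-3}<1/10$. By Fact~\ref{fac:amp}, we get a random polynomial $\mbf{G}$ of degree $O(\lambda L)$ that, with error $\eps/4$, equals $1$ for $|x|\le t$ and $0$ for $|x|>30t$.

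Theorem~\ref{thm:light} gives $\mbf{P}$ of degree $O(\sqrt{tL})$ that computes $h_1$ with error $\eps/4$ for $|x|\le30t$. Then $\mbf{G}\mbf{P}$ computes $h_1$ with error $\eps/2$ at every input, because on an input of weight greater than $t$ one of its factors is $0$ with probability at least $1-\eps/4$. This proves item 2.

\subsection{Upper bound for $\pdeg_\eps(f)$}

Theorem~\ref{thm:light} with $t=n$ gives $\pdeg_\eps(f)=O(\sqrt{nL})$. If $\per(g)$ is a power of $p$, then $f=g+h-2gh$ and item 1 give $\pdeg_\eps(f)\le\per(g)+\pdeg_\eps(h)$. Item 3 follows from these two bounds and item 2. \qed

\section{Lower Bounds}

\subsection{From approximate to exact polynomials}

\begin{lemma}\label{lem:exact}
Let $a,D\ge0$ and $m=2a+D$, and let $f\in\sB_m$ and $W\subseteq[0,D]$. Suppose a polynomial $P$ of degree at most $d$ differs from $f$ at fewer than $\binom ma$ of the points with weight in $a+W$. Then there is a polynomial $R$ in $D$ variables, of degree at most $d$, such that
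\[
R(z)=\spec f(a+|z|)\qquad\text{for all $z\in\{0,1\}^D$ with }|z|\in W .
\]
\end{lemma}
\begin{proof}
Call $T=\{t_1<\cdots<t_r\}\subseteq[1,m]$ a \emph{ballot set} if $t_i\ge2i$ for all $i$. Equivalently, no prefix of its indicator string has more ones than zeros. For $1\le r\le m/2$, complementing the shortest offending prefix is a bijection from the non-ballot $r$-sets to all $(r-1)$-sets. So there are $\binom mr-\binom m{r-1}$ ballot sets of size $r$, and $\binom ma$ of size at most $a$. By counting dimensions, some nonzero linear combination $Q$ of the corresponding monomials vanishes at every error of $P$ with weight in $a+W$. Thus
\begin{equation}\label{eq:loc}
P(x)Q(x)=\spec f(|x|)\,Q(x)\qquad\text{whenever }|x|\in a+W .
\end{equation}

Let $r=\deg Q\le a$. Among the monomials of $Q$ of degree $r$, choose $x^T$ with $\sum_it_i$ as small as possible, and scale $Q$ so that its coefficient is $1$. Let $s_i$ be the $i$th smallest index outside $T$. Since $t_i\ge2i$, we have $s_i<t_i$. For a polynomial $A$, define
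\[
\partial_iA=A|_{x_{t_i}=1,\,x_{s_i}=0}-A|_{x_{t_i}=0,\,x_{s_i}=1},\qquad\partial=\partial_1\cdots\partial_r .
\]
The operator $\partial$ kills a monomial $x^U$ unless $U$ contains exactly one of $s_i,t_i$ for each $i$. In that case it deletes those $r$ variables, up to sign. This has two consequences. First, $\partial(PQ)$ has degree at most $(d+r)-r=d$. Second, $\partial Q=1$, since a surviving monomial of $Q$ other than $x^T$ would have degree $r$ and a smaller index sum.

For $y\in\{0,1\}^{m-2r}$, the value $\partial A(y)$ is a signed sum of values of $A$ at points that all have weight $|y|+r$. So if $|y|+r\in a+W$, then~\eqref{eq:loc} gives
\[
\partial(PQ)(y)=\spec f(|y|+r)\cdot\partial Q(y)=\spec f(|y|+r).
\]
To obtain $R$ from $\partial(PQ)$, set $a-r$ of its variables to $1$ and another $a-r$ to $0$.
\end{proof}

\begin{corollary}\label{cor:window}
Let $f\in\sB_n$, $D\ge1$, $W\subseteq[0,D]$ and $\delta|W|<\eps$. Put $a=0$ if $D\le L$, and $a=\lceil D^2/L\rceil$ otherwise. For every $k\in[a,n-a-D]$, there is a polynomial $R$ in $D$ variables, of degree at most $\pdeg_\delta(f)$, with $R(z)=\spec f(k+|z|)$ whenever $|z|\in W$.
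\end{corollary}
\begin{proof}
Set $k-a$ variables of $f$ to $1$ and $n-a-D-k$ variables to $0$, leaving $m=2a+D$ free. For $j\in[0,D]$,
\[
\binom m{a+j}\Big/\binom ma=\prod_{i=1}^j\Big(1+\frac{D-j}{a+i}\Big)\le e^L=\frac1\eps .
\]
Indeed, the ratio is $\binom Dj\le2^D$ if $a=0$, and it is at most $e^{D^2/a}$ otherwise. So a $\delta$-error random polynomial for $f$, restricted in the same way, makes an expected number of at most $\delta|W|\binom ma/\eps<\binom ma$ errors on the weights $a+W$. Apply Lemma~\ref{lem:exact} to an outcome with at most the expected number of errors.
\end{proof}

\subsection{Lower bound on $\pdeg_\eps(f)$}\label{sec:lbd-f}

Let $f$ be non-constant and $\eps\ge2^{-n}$, so that $L\le n$. Put $\delta=\eps/(2p)$ if $p>0$ and $\delta=\eps/(2n)$ if $p=0$, and let $d=\pdeg_\delta(f)$. Then $d\ge1$, and $d=O(\lambda\,\pdeg_\eps(f))$ by Fact~\ref{fac:amp}. Choose $q$ and $D$ as follows.
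\begin{itemize}
\item If $p>0$, let $q$ be the least power of $p$ with $q\ge d$, and let $D=pq$.
\item If $p=0$, let $q=1$ and $D=d+1$.
\end{itemize}
In both cases $d+q\le D=O(d)$. It therefore suffices to prove that $M(f)\le12D$. Since $M(f)\le\sqrt{nL}$, we may assume
\[
D<\sqrt{nL}/12\le n/12\le|I|/2 .
\]
Take $a$ as in Corollary~\ref{cor:window}. Then $a\le2D^2/L<n/3$, so $J=[a,n-a]$ contains $I$.

Let $W$ be the set of multiples of $q$ in $[0,D]$. Its size is $p+1<2p$ if $p>0$ and $D+1<2n$ if $p=0$, so $\delta|W|<\eps$. For $k\in[a,n-a-D]$, let $R$ be the polynomial given by Corollary~\ref{cor:window}. Let $\chi:\{0,1\}^D\to\{0,1\}$ be the indicator of $|z|\in W$, which has degree less than $q$ by Lemma~\ref{lem:periodic}. The product $R\chi$ has degree less than $D$. Each of its monomials misses a variable, so its alternating sum over the cube is zero:
\begin{equation}\label{eq:alt}
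0=\sum_{z\in\{0,1\}^D}(-1)^{|z|}R(z)\chi(z)=\sum_{j\in W}(-1)^j\binom Dj\spec f(k+j)\qquad\text{in }\F .
\end{equation}
\begin{itemize}
\item If $p>0$, then $D$ is a power of $p$, and only the terms $j=0$ and $j=D$ survive. So~\eqref{eq:alt} says that $\spec f(k)=\spec f(k+D)$. Hence $\spec f$ has period $D$ on $J$.
\item If $p=0$, then~\eqref{eq:alt} says that $\Delta^D\spec f(k)=0$. So $\spec f|_J$ is given by a univariate polynomial of degree less than $D$. This polynomial takes one of the values $0,1$ at least $|J|/2\ge D$ times, so it is constant. Hence $\spec f$ has period $1$ on $J$.
\end{itemize}

In either case, $\spec f$ has a period on $J$ that is a power of $p$ and is at most $D$. By Lemma~\ref{lem:string},
\[
\per(g)\text{ is a power of }p,\qquad\per(g)\le D,\qquad B(h)\le a .
\]
If $B(h)=0$, this gives $M(f)\le D$. If $B(h)\ge1$, then $a\ge1$, which means that $L<D$. Also $B(h)L\le aL\le2D^2$. Therefore
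\[
M(f)\le\per(g)+\sqrt{B(h)L}+L\le4D .
\]
This proves item 3 of Theorem~\ref{thm:lbd}.

\subsection{Lower bounds on $\pdeg_\eps(g)$ and $\pdeg_\eps(h)$}

The other two items are special cases of item 3. Since $\spec g=\spec f$ on $I$, the pair $(g,0)$ is a standard decomposition of $g$. Item 3 applied to $g$ is item 1; note that a power of $p$ greater than $1$ exists only when $p>0$, and then $\lambda=1$.

Since $\spec h$ vanishes on $I$, the pair $(0,h)$ is a standard decomposition of $h$. If $B(h)\ge1$, then $h$ is non-constant. As $B(h)\le n$ and $L\le n$,
\[
M(h)=\min\{\sqrt{nL},\ 1+\sqrt{B(h)L}+L\}\ge\tfrac12\big(\sqrt{B(h)L}+L\big).
\]
So item 3 applied to $h$ gives item 2, and Theorem~\ref{thm:lbd} is proved. \qed

\begin{thebibliography}{HRRY19}

\bibitem[ABFR94]{ABFR}
J.~Aspnes, R.~Beigel, M.~Furst and S.~Rudich.
The expressive power of voting polynomials.
\emph{Combinatorica}, 14(2):135--148, 1994.

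\bibitem[AW15]{AW}
J.~Alman and R.~Williams.
Probabilistic polynomials and Hamming nearest neighbors.
In \emph{FOCS}, pages 136--150, 2015.

\bibitem[BDL26]{BDL}
F.~Byramji, Y.~Dahiya and S.~Lovett.
Tight correlation bound for Majority.
arXiv:2612.09371, 2026.

\bibitem[BRS91]{BRS}
R.~Beigel, N.~Reingold and D.~Spielman.
The perceptron strikes back.
In \emph{Structure in Complexity Theory}, pages 286--291, 1991.

\bibitem[FW65]{FW}
N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
\emph{Proc. Amer. Math. Soc.}, 16:109--114, 1965.

\bibitem[Heg10]{Heg}
G.~Heged\H{u}s.
Balancing sets of vectors.
\emph{Studia Sci. Math. Hungar.}, 47(3):333--349, 2010.

\bibitem[HR03]{HR}
G.~Heged\H{u}s and L.~R\'onyai.
Gr\"obner bases for complete uniform families.
\emph{J. Algebraic Combin.}, 17:171--180, 2003.

\bibitem[HRRY19]{HRRY}
P.~Hrube\v{s}, S.~Natarajan Ramamoorthy, A.~Rao and A.~Yehudayoff.
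Lower bounds on balancing sets and depth-2 threshold circuits.
In \emph{ICALP}, 2019.

\bibitem[HS16]{HS}
P.~Harsha and S.~Srinivasan.
On polynomial approximations to $\mathrm{AC}^0$.
In \emph{APPROX/RANDOM}, pages 32:1--32:14, 2016.

\bibitem[KS18]{KS}
S.~Kopparty and S.~Srinivasan.
Certifying polynomials for $\mathrm{AC}^0[\oplus]$ circuits, with applications to lower bounds and circuit compression.
\emph{Theory of Computing}, 14, Paper 12, 2018.

\bibitem[Lu01]{Lu}
C.-J. Lu.
An exact characterization of symmetric functions in $\mathrm{qAC}^0[2]$.
\emph{Theoret. Comput. Sci.}, 261(2):297--303, 2001.

\bibitem[NW15]{NW}
Z.~Nie and A.~Y. Wang.
Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry.
\emph{J. Combin. Theory Ser. A}, 134:196--220, 2015.

\bibitem[Raz87]{Raz}
A.~A. Razborov.
Lower bounds on the size of bounded depth circuits over a complete basis with logical addition.
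\emph{Mat. Zametki}, 41(4):598--607, 1987.

\bibitem[Smo87]{Smo87}
R.~Smolensky.
Algebraic methods in the theory of lower bounds for Boolean circuit complexity.
In \emph{STOC}, pages 77--82, 1987.

\bibitem[Smo93]{Smo93}
R.~Smolensky.
On representations by low-degree polynomials.
In \emph{FOCS}, pages 130--138, 1993.

\bibitem[Sri23]{Sri}
S.~Srinivasan.
A robust version of Heged\H{u}s's lemma, with applications.
\emph{TheoretiCS}, 2, Article 5, 2023. Preliminary version in \emph{STOC}, 2020.

\bibitem[STV19]{STV}
S.~Srinivasan, U.~Tripathi and S.~Venkitesh.
On the probabilistic degrees of symmetric Boolean functions.
arXiv:1910.02465, 2019. Preliminary version in \emph{FSTTCS}, pages 28:1--28:14, 2019.

\bibitem[Tar93]{Tar}
J.~Tarui.
Probabilistic polynomials, $\mathrm{AC}^0$ functions, and the polynomial-time hierarchy.
\emph{Theoret. Comput. Sci.}, 113(1):167--183, 1993.

\end{thebibliography}

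\end{document}
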